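# The cycle-valued random walk on the flat torus: unconditional scaling limit, fluctuations and equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonis, Decreusefond, Tran and Zhang introduced a random walk on the cycles of a simplicial complex. On the triangulated flat torus they obtained diffusive subsequential limits, assuming a conjectured flat-norm bound, and left uniqueness of the limit open. We prove their conjecture and show that the whole sequence converges to the deterministic Hodge heat flow, at the sharp rate $(\log n)^{-1/2}$. We then determine the asymptotic length of the cycle, its Gaussian fluctuations, the diffusion of the swept area on the longer time scale $n^2\log n$, and the scaling limit of the invariant measures. The last limit is a non-Gaussian mixture of Gaussian fields.

## 1. Introduction

### 1.1 The model

Let $\Lambda=2\mathbb Z\times\sqrt3\,\mathbb Z$ and $\mathbb T=\mathbb R^2/\Lambda$. For even $n\ge4$, triangulate $\mathbb T$ by $N=2n^2$ equilateral triangles of side $2/n$. The diffusively accelerated walk $X_t=X^n_t$ of [1] is the Markov chain on integer 1-cycles with jumps
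$$X\longrightarrow X-\partial\tau\qquad\text{at rate } n^2\,(X,\partial\tau)^+ .$$
Here $\tau$ runs over triangles with either orientation, and $(\cdot,\cdot)$ is the scalar product for which the edges are orthonormal.

We view cycles as currents, acting on 1-forms by integration. Write $|X|$ for the length measure of $X$, counted with multiplicity, and $\mathbf M$ for mass. The flat norm is
$$\|X\|_F=\inf_S\{\mathbf M(X-\partial S)+\mathbf M(S)\}.$$
Let $\|\cdot\|_*$ be the norm dual to the $C^4$ norm on 1-forms, as in [1]. The Hodge heat flow is $(S_tX)(\alpha)=X(e^{t\Delta}\alpha)$, where $\Delta$ acts componentwise. It is a contraction for $\|\cdot\|_*$.

### 1.2 Previous results

The main theorem of [1, §4.4] assumes the conjecture that
$$\mathbb E\sup_{t\le T}\|X_t^n\|_F\quad\text{stays bounded as } n\to\infty. \tag{1.1}$$
It states that every limit point then solves a martingale problem. The drift is $\mathfrak L^\uparrow=*d{*}d$, and the noise involves an unidentified measure $\widetilde X=\lim n^{-1}|X^n|$. Both (1.1) and uniqueness are left open. The same paper proves positive recurrence on finite complexes but does not compute the invariant measure. I know of no later progress on these questions.

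When the initial cycle bounds a set of triangles, the walk is the interface of a voter model. For voter models the following results are known.

- Presutti and Spohn [2] proved a heat-equation limit with Ornstein–Uhlenbeck fluctuations in dimension $d\ge3$.
- Cox [3] proved that the density on a torus converges to the Wright–Fisher diffusion, on the time scale $n^2\log n$ when $d=2$.
- Chen, Choi and Cox [4] extended Cox's theorem to many graphs by a martingale method.

A general cycle does not give a voter model. In particular, no homologically nontrivial cycle does.

### 1.3 New results

**Theorem 1.** *For every $n$, every $T$ and every random initial integer cycle,*
$$\mathbb E\sup_{t\le T}\|X_t\|_F\le C\sqrt{1+T}\,\bigl(1+\mathbb E\|X_0\|_F\bigr), \tag{1.2}$$
$$\mathbb E\sup_{t\le T}\|X_t-S_tX_0\|_*\le \frac{C_T}{\sqrt{\log n}}\bigl(1+\mathbb E\|X_0\|_F\bigr). \tag{1.3}$$
*If $\sup_n\mathbb E\|X^n_0\|_F<\infty$, then $n^{-1}\int_0^T\mathbf M(X^n_t)\,dt\to0$ in probability. If also $\|X^n_0-X_0\|_*\to0$ in probability, then $\sup_{t\le T}\|X^n_t-S_tX_0\|_*\to0$ in probability.*

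So (1.1) holds as soon as it holds at time zero, and the limit is unique. Moreover $\widetilde X=0$, so the martingale problem of [1] reduces to
$$X_t(\alpha)=X_0(\alpha)+\int_0^tX_s(\mathfrak L^\uparrow\alpha)\,ds.$$
This is a linear ODE on each Fourier mode. Its only solution is $S_tX_0$, because $(\Delta-\mathfrak L^\uparrow)\alpha$ is exact.

Randomness appears at the next order, which we describe using heights. Orient the triangles of the planar triangulation counterclockwise and identify them with their centroids. The lift of $X$ to the plane is the boundary of $\sum_xh(x)\,x$, for an integer function $h$ that is unique up to an additive integer. There is a *slope* $p\in\mathbb R^2$ with $p\cdot\Lambda\subset\mathbb Z$ such that
$$h(x+\lambda)=h(x)+p\cdot\lambda\qquad(\lambda\in\Lambda).$$
The slope encodes the homology class, and $p=0$ exactly when $X$ is a boundary.

Put $\ell(x)=p\cdot x$, and let $\ell_n$ be the function equal on each triangle to the value of $\ell$ at its centroid. Then $g=h-\ell_n$ is a piecewise constant function on $\mathbb T$. Each jump changes $g$ by $\pm1$ on one triangle, so a choice of $h_0$ determines $h_t$.

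Write $\langle f\rangle=\bar f$ for the average of $f$ over $\mathbb T$, and $f^\circ=f-\bar f$. With $\{v\}$ the fractional part of $v$, set
$$\chi(v)=\{v\}(1-\{v\}),\qquad \kappa=\frac{4\pi}{\operatorname{area}(\mathbb T)}=\frac{2\pi}{\sqrt3}.$$

Theorems 2 and 3 use the following hypothesis, along any sequence $n\to\infty$.

**(H)** The initial heights are deterministic with a fixed slope $p$, $\sup_n\langle|g^n_0|\rangle<\infty$, and $g_0^n\,dx$ converges weakly to a signed measure $\nu$.

By (2.2) below, every sequence of cycles with bounded flat norm has a subsequence satisfying (H), for a suitable choice of additive constants. Put $u_t=\ell+e^{t\Delta}\nu$. For a distribution $Z$, define the current $\partial Z(\alpha)=\int Z\,d\alpha$.

**Theorem 2 (length and fluctuations).** *Assume (H).*

*(a) For continuous $\phi$ and $t>0$,*
$$\frac{\log n}{n}\int_0^t\!\!\int_{\mathbb T}\phi\,d|X^n_s|\,ds\ \longrightarrow\ \frac{4\pi}{3}\int_0^t\!\!\int_{\mathbb T}\phi\,\chi(u_s)\,dx\,ds\qquad\text{in }L^1(\mathbb P).$$

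*(b) The process $\sqrt{\log n}\,(h_t-\mathbb Eh_t)$ converges in law in $\mathbb D([0,T],H^{-3}(\mathbb T))$ to the solution of*
$$\partial_tZ=\Delta Z+\sqrt{4\pi\chi(u_t)}\;\dot W,\qquad Z_0=0,$$
*where $\dot W$ is space-time white noise. Also $\sqrt{\log n}\,(X^n_t-S_tX_0^n)$ converges in law to $\partial Z_t$, as a process for the norm $\|\cdot\|_*$.*

Hence the rate in (1.3) is attained whenever $u$ is not an integer constant.

The signed area swept by the cycle up to time $t$ is $2\sqrt3\,(\bar g_t-\bar g_0)$. It moves on a longer time scale.

**Theorem 3 (long times).** *Assume (H). Then $(\bar g_{t\log n})_{t\ge0}$ converges in law to the diffusion started at $\lim\bar g_0^n$ that solves*
$$dm=\sqrt{\kappa/6}\;dB\quad\text{if }p\ne0,\qquad\qquad dm=\sqrt{\kappa\,\chi(m)}\;dB\quad\text{if }p=0.$$

The special case $p=0$ with $h_0\in\{0,1\}$ is essentially the voter-model result of [3, 4], and I do not claim it as new.

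**Theorem 4 (equilibrium).** *Fix $p\neq0$, and let $X^n$ be distributed according to any invariant probability measure on cycles of slope $p$. Then*
$$\mathbb E\,\mathbf M(X^n)\sim\frac{4\pi}{3\sqrt3}\,\frac n{\log n}.$$
*Moreover $(\bar g \bmod 1,\ \sqrt{\log n}\,g^\circ)$ converges in law in $(\mathbb R/\mathbb Z)\times H^{-3}$ to a pair $(\Theta,Z)$. Here $\Theta$ is uniform. Given $\Theta$, the field $Z$ is centred Gaussian, $\int Z=0$, and for smooth $\phi$ of mean zero*
$$\operatorname{Var}\Bigl(\int Z\phi\ \Big|\ \Theta\Bigr)=4\pi\int_0^\infty\!\!\int_{\mathbb T}\chi(\ell+\Theta)\,(e^{s\Delta}\phi)^2\,dx\,ds .$$

Since $\int_0^1\chi=1/6$, the covariance of $Z$ is $\frac\pi3(-\Delta)^{-1}$, that of a Gaussian free field. However, $Z$ is not Gaussian. For $\phi=\cos2\pi\ell$ the conditional variance is proportional to $\frac1{12}-\frac{\cos4\pi\Theta}{16\pi^2}$, which is random.

**Method.** An exact discrete chain rule produces a nonnegative dissipation term. A two-point identity then shows that small dissipation forces the height to take essentially two adjacent values locally. The same identity computes the jump intensity. Reduction to two adjacent values also occurs in discrete incremental voting [5], a different chain. No result of [1]–[5] is used in the proofs.

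## 2. Preliminaries

Throughout,
$$L=\log n,\qquad r=L^{-4}.$$
Constants do not depend on $n$ unless indicated. Until Section 8 the initial state is deterministic, and we put
$$K=1+|p|+\langle|g_0|\rangle .$$
In Sections 2–4, constants are also independent of the initial state and of $p$.

### 2.1 Currents and heights

Apply Stokes' theorem in the plane to $\rho\alpha$, where $\rho$ is smooth and compactly supported with $\sum_{\lambda}\rho(\cdot+\lambda)=1$. This gives
$$X(\alpha)=\int_{\mathbb T}\alpha\wedge d\ell+\int_{\mathbb T}(g+\ell_n-\ell)\,d\alpha,\qquad |\ell_n-\ell|\le C|p|/n. \tag{2.1}$$
It follows that
$$C^{-1}\|X\|_F\le|p|+\langle|g^\circ|\rangle\le C\|X\|_F. \tag{2.2}$$

The first inequality is immediate from (2.1). For the second, use $|X(\alpha)|\le C\|X\|_F(\|\alpha\|_\infty+\|d\alpha\|_\infty)$. Constant forms bound $|p|$. For smooth $\phi$ with $|\phi|\le1$, take $\alpha=*d\Delta^{-1}\phi^\circ$. Then $d\alpha=\phi^\circ dx$, and $\|\alpha\|_\infty\le C$ because the Green function of $\mathbb T$ has an integrable gradient. Taking the supremum over $\phi$ bounds $\langle|g^\circ|\rangle$.

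In particular, if we choose $\bar g_0\in[0,1)$, then $K\le C(1+\|X_0\|_F)$.

### 2.2 The heat kernel

Write $x\sim y$ when two triangles share an edge. This makes the triangles a honeycomb lattice with edge length $2/(\sqrt3n)$. Let
$$\Delta_nf(x)=n^2\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).$$
Then
$$\Delta_n\ell_n=0,\qquad n^2\sum_{y\sim x}(\ell(y)-\ell(x))^2=2|p|^2. \tag{2.3}$$

Let $P_t=e^{t\Delta_n}$. Denote its kernel by $q_t(x,y)$ in the plane and by $P_t(x,y)=\sum_\lambda q_t(x,y+\lambda)$ on the torus. We use the classical local limit theorem for the honeycomb lattice (see [6], and Poissonize). As $n^2t\to\infty$, uniformly in $x$ and $y$,
$$n^2q_t(x,y)=\frac{\sqrt3}{4\pi t}\Bigl(e^{-|x-y|^2/4t}+o(1)\Bigr). \tag{2.4}$$

The displacement of the walk is a martingale with second moment $4t$ and fourth moment at most $C(t+n^{-2})^2$. Therefore
$$n^2q_t(x,y)\le\frac C{t+n^{-2}},\qquad n^2q_t(x,y)\le \frac{C(t+n^{-2})}{|x-y|^{4}}. \tag{2.5}$$
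The first bound follows from (2.4). The second follows from the first by splitting the path at time $t/2$ and applying Markov's inequality.

By (2.4) and (2.5), $NP_t(x,y)$ converges to $\operatorname{area}(\mathbb T)$ times the heat kernel of $\mathbb T$, uniformly in $x,y$ and in $t$ in compact subsets of $(0,\infty)$. In particular $NP_1(x,y)\ge c>0$. Doeblin's argument and (2.5) give
$$|NP_t(x,y)-1|\le \frac{Ce^{-ct}}{t+n^{-2}}\qquad(t\ge0). \tag{2.6}$$
Also, by (2.4),
$$G:=n^2\int_0^rq_{2s}(x,x)\,ds\sim\frac{\sqrt3}{8\pi}\log(n^2r)\sim\frac L{2\kappa}. \tag{2.7}$$

For a function $\phi$ on $\mathbb T$, let $\phi_n$ be its average on each triangle. Taylor's formula gives
$$\|\Delta_n\phi_n\|_\infty\le C\|\phi\|_{C^2},\qquad \|\Delta_n\phi_n-\Delta\phi\|_\infty\le C\|\phi\|_{C^3}/n. \tag{2.8}$$
By Duhamel's formula, $\|P_t\phi_n-e^{t\Delta}\phi\|_\infty\le C(1+t)\|\phi\|_{C^3}/n$.

### 2.3 Martingales

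For a counterclockwise triangle $x$ we have $(X,\partial x)=\sum_{y\sim x}(h(x)-h(y))$. Hence

> $h$ changes by $\pm1$ on $x+\Lambda$ at rate $(\Delta_nh(x))^\pm$.

Let $\mathcal A$ be the generator of this chain. For fixed $n$, the total jump rate is at most a constant times $\sum|g|$, and each jump changes this sum by at most one. Comparison with a linear birth process shows that the chain does not explode and that $\sup_{s\le t}\sum|g_s|$ has all moments. So Dynkin's formula applies to every function used below.

Define the periodic functions
$$a(x)=\Bigl|\sum_{y\sim x}(h(y)-h(x))\Bigr|,\qquad b(x)=\sum_{y\sim x}|h(y)-h(x)|.$$
The jump rate at $x$ is $n^2a(x)$, and
$$\mathbf M(X)=2n\langle b\rangle,\qquad \langle a\rangle\le\langle b\rangle\le6\langle|g|\rangle+C|p|. \tag{2.9}$$

Since $\mathcal Ag=\Delta_ng$, the process $M_t=g_t-g_0-\int_0^t\Delta_ng_s\,ds$ is a martingale. Different triangles of $\mathbb T$ never jump together. So for piecewise constant $\phi$,
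$$\langle M_t\phi\rangle\ \text{ has predictable bracket }\ \tfrac12\int_0^t\langle a_s\phi^2\rangle\,ds, \tag{2.10}$$
and its jumps are at most $\|\phi\|_\infty/N$.

Put
$$Y_t=h_t-\mathbb Eh_t=g_t-P_tg_0=\int_0^tP_{t-s}\,dM_s .$$
Let $\theta(s)=NP_{2s}(x,x)-1$, which is independent of $x$ by symmetry. The Itô isometry gives, for $\rho\geq 0$,
$$\mathbb E\langle Y_t\phi\rangle^2=\tfrac12\int_0^t\mathbb E\langle a_s(P_{t-s}\phi)^2\rangle\,ds, \tag{2.11}$$
$$\mathbb E\langle(P_\rho Y_t^\circ)^2\rangle=\tfrac12\int_0^t\theta(t-s+\rho)\,\mathbb E\langle a_s\rangle\,ds. \tag{2.12}$$
By (2.6), $\int_0^\infty\theta\le CL$ and $\int_r^\infty\theta\le C\log L$. In particular,
$$\mathbb E\int_0^t\langle(P_rY_s^\circ)^2\rangle\,ds\le C\log L\;\mathbb E\int_0^t\langle a_s\rangle\,ds. \tag{2.13}$$

We use two standard limit theorems [7, Theorems 7.1.4 and 7.4.1]. Both concern square-integrable martingales $m^n$ whose deterministic initial values converge and whose jumps are bounded by constants tending to zero.

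- **(M1)** Suppose $m^n$ is $\mathbb R^d$-valued and its predictable bracket converges in probability, for each $t$, to a continuous deterministic function. Then $m^n$ converges in law to the continuous Gaussian martingale with that bracket.
- **(M2)** Suppose $m^n$ is real and its bracket minus $\int_0^t\sigma(m^n_s)\,ds$ tends to zero locally uniformly in probability. Suppose $\sigma\geq 0$ is continuous and the martingale problem for $\frac12\sigma\,\partial^2$ is well posed. Then $m^n$ converges in law to its solution.

## 3. A chain rule and the flat-norm conjecture

Fix $x$. Put $j=h(x)$, $d_y=h(y)-j$ and $s_\pm=\sum_{y\sim x}d_y^\pm$. Define $D_j(x)=n^2\min(s_+,s_-)$, and for integers $k\ne j$,
$$D_k(x)=n^2\sum_{y\sim x}|h(y)-k|\;\mathbf 1\{k\text{ lies strictly between }j\text{ and }h(y)\}.$$
Let $D=\sum_kD_k$. It is nonnegative and periodic. For $F:\mathbb Z\to\mathbb R$, write $F''(k)=F(k+1)-2F(k)+F(k-1)$.

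**Lemma 5.** *For every $F:\mathbb Z\to\mathbb R$,*
$$\mathcal A[F(h(x))]=\Delta_n(F\circ h)(x)-\sum_kF''(k)D_k(x). \tag{3.1}$$
*Moreover $0\le b-a\le2D/n^2$. With $V=\langle(g^\circ)^2\rangle$,*
$$\mathcal A\langle g^2\rangle=2|p|^2-2\langle D\rangle,\qquad \mathcal AV=2|p|^2-2\langle D\rangle-\tfrac12\langle a\rangle. \tag{3.2}$$

*Proof.* Let $\delta_\pm=F(j\pm1)-F(j)$. The discrete Taylor formula reads
$$F(j+d)-F(j)=d^+\delta_++d^-\delta_-+\sum_{k\text{ strictly between }j,\ j+d}|j+d-k|\,F''(k).$$
The rates of the jumps $\pm1$ at $x$ are $n^2s_\pm-D_j(x)$, and $\delta_++\delta_-=F''(j)$. Summing the Taylor formula over $d=d_y$ gives (3.1).

Next, $b-a=2\min(s_+,s_-)$, so
$$\frac{2D(x)}{n^2}=b(x)-a(x)+\sum_{y\sim x}|d_y|(|d_y|-1)=\sum_{y\sim x}d_y^2-a(x).$$
This proves the bound on $b-a$.

Let $Q=\langle\sum_{y\sim x}(g(y)-g(x))^2\rangle$. By (2.3) and summation by parts, $n^2\langle\sum_yd_y^2\rangle=n^2Q+2|p|^2$. Hence
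$$\mathcal A\langle g^2\rangle=2\langle g\Delta_ng\rangle+n^2\langle a\rangle=-n^2Q+n^2\langle a\rangle=2|p|^2-2\langle D\rangle .$$
Finally, $\mathcal A\bar g^2=\frac12\langle a\rangle$ by (2.10). ∎

Integrating (3.2) gives the energy identity
$$\mathbb EV_t+\mathbb E\int_0^t\bigl(2\langle D_s\rangle+\tfrac12\langle a_s\rangle\bigr)ds=V_0+2|p|^2t. \tag{3.3}$$

**Lemma 6.** $\ \mathbb E\sup_{t\le T}\langle|g_t|\rangle\le CK\sqrt{1+T}$.

*Proof.* Let $h'$ be a copy of the chain started from $\lfloor\ell_n\rfloor$, which has slope $p$, and let $g'=h'-\ell_n$. By (3.2), $\langle (g_t')^2\rangle+2|p|^2(T-t)$ is a nonnegative supermartingale on $[0,T]$. Its initial value is at most $\beta=1+2|p|^2T$. So $\mathbb P(\sup_{t\le T}\langle|g'_t|\rangle>z)\le\beta/z^2$, and
$$\mathbb E\sup_{t\le T}\langle|g'_t|\rangle\le2\sqrt\beta .$$

Couple $h$ and $h'$ by the basic coupling: at each site, and in each direction, they jump together at the smaller of their two rates. Put $w=h-h'$, $v=\Delta_nh(x)$ and $v'=\Delta_nh'(x)$. Then $w(x)$ increases by one at rate
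$$(v^+-v'^+)^++(v'^--v^-)^+=(v-v')^+ .$$
Likewise it decreases by one at rate $(v-v')^-$. Thus $w$ is itself a copy of the chain, with slope zero.

By (3.1) with $F=|\cdot|$, the process $\langle|w_t|\rangle$ has nonpositive drift. It starts below $K$. By (2.9), its martingale part has bracket at most $3\int_0^t\langle|w_s|\rangle ds$, whose mean is at most $3Kt$. Doob's inequality gives
$$\mathbb E\sup_{t\le T}\langle|w_t|\rangle\le K+2\sqrt{3KT}.$$
Since $g=g'+w$, the lemma follows. ∎

Conditioning on $X_0$ and using (2.2) proves (1.2), and with it the conjecture (1.1).

We record two consequences. By (2.9) and Lemma 6, $\mathbb E\langle b_s\rangle\le CK$ for $s\le1$. Then (2.6) and (2.12) give
$$\mathbb EV_\delta\le CK^2(\delta^{-1}+L)\qquad(0<\delta\le1). \tag{3.4}$$
On $[0,1/n]$ use the bound on $\mathbb E\langle b_s\rangle$. After time $1/n$ use $b-a\le2D/n^2$, (3.3) and (3.4). This yields
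$$\mathbb E\int_0^T\langle b_s-a_s\rangle\,ds\le C_TK^2/n. \tag{3.5}$$

## 4. A two-point identity and the proof of Theorem 1

Let $f$ be one of the two functions
$$f_1(d)=\tfrac12|d|,\qquad f_2(d)=(|d|-1)^+ .$$
Both are even and vanish at $0$. Also $f_1''=\mathbf 1_{\{0\}}$ and $f_2''=\mathbf 1_{\{-1,1\}}$. With sums over triangles of the plane, define the periodic functions
$$U^f_s(x)=\sum_{y,z}q_s(x,y)\,q_s(x,z)\,f\bigl(h(y)-h(z)\bigr),\qquad \Phi^f=\int_0^rU_s^f\,ds .$$
Since $0\le f\le|\cdot|$, for $s\le1$ we have
$$0\le\langle U_s^f\rangle\le2\langle|g^\circ|\rangle+4|p|. \tag{4.1}$$
Let $\Gamma$ be the operator with kernel $n^2\int_0^rq_s(x,y)^2ds$. It is symmetric, and its row sums equal $G$.

**Lemma 7.** *For $f\in\{f_1,f_2\}$,*
$$\mathcal A\Phi^f=U^f_r-f''(0)\,\Gamma a-R^f,\qquad\text{where } R^f\ge0\ \text{ and }\ \langle R^f\rangle\le Cr\langle D+a\rangle . \tag{4.2}$$

*Proof.* Put $\varphi(y,z)=f(h(y)-h(z))$. We claim that
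$$\begin{aligned}\mathcal A\varphi(y,z)={}&(\Delta_n^y+\Delta_n^z)\varphi(y,z)-\sum_kf''(k-h(z))D_k(y)-\sum_kf''(k-h(y))D_k(z)\\&-n^2a(y)\,f''\bigl(h(y)-h(z)\bigr)\,\mathbf 1\{z-y\in\Lambda\}.\end{aligned}$$

If $z-y\notin\Lambda$, the two heights never jump together, and the claim is (3.1) applied in each variable.

If $z-y\in\Lambda$, then $d=h(y)-h(z)$ is conserved, so the left side is zero. By (3.1), the first line on the right is the value obtained by moving the two heights separately. They have the same rates, so this value is
$$n^2a(y)\bigl(f(d+1)+f(d-1)-2f(d)\bigr).$$
The second line cancels it, which proves the claim.

Multiply the claim by $q_s(x,y)q_s(x,z)$, sum over $y$ and $z$, and integrate over $s\in[0,r]$. The Laplacian terms give $\int_0^r\partial_sU^f_s\,ds=U_r^f$, because $U^f_0=0$. The part $z=y$ of the last term gives $-f''(0)\Gamma a$. Call the rest $-R^f$. Since $0\le f''\le1$,
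$$0\le R^f(x)\le\int_0^r\Bigl(2P_sD(x)+n^2\sum_y\sum_{\lambda\ne0}q_s(x,y)\,q_s(x,y+\lambda)\,a(y)\Bigr)ds .$$
Now average over $x$. By periodicity we may instead sum $x$ over the plane and average $y$ over the torus. The second term then becomes the average of $a(y)\,n^2\sum_{\lambda\neq0}q_{2s}(y,y+\lambda)$. By (2.5), this is at most $C\langle a\rangle$. ∎

Take $f=f_1$ in (4.2), average over $x$, and drop $R^{f_1}\ge0$. Dynkin's formula, (4.1) and Lemma 6 give, for $t\le T$,
$$G\;\mathbb E\int_0^t\langle a_s\rangle\,ds\le\langle\Phi^{f_1}(h_0)\rangle+\mathbb E\int_0^t\langle U_r^{f_1}(h_s)\rangle\,ds\le C_TK(r+t). \tag{4.3}$$

**End of the proof of Theorem 1.** By (2.7), (2.11) and (4.3), for bounded $\phi$ and $t\le T$,
$$\mathbb E\langle Y_t\phi\rangle^2\le C_TK\|\phi\|_\infty^2/L. \tag{4.4}$$
By (2.10) and Doob's inequality, the same bound holds for $\mathbb E\sup_{t\le T}\langle M_t\phi\rangle^2$.

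Let $(e_j)$ be the real trigonometric orthonormal basis of $\mathbb T$, with $\Delta e_j=-\mu_je_j$. The process
$$J_t=\langle(Y_t-M_t)e_j\rangle=\int_0^t\langle Y_s\,\Delta_n(e_j)_n\rangle\,ds$$
satisfies $\sup_{t\le T}J_t^2\le2\int_0^T|J_sJ_s'|\,ds$. By Cauchy–Schwarz, (2.8) and (4.4),
$$\mathbb E\sup_{t\le T}\langle Y_te_j\rangle^2\le C_TK(1+\mu_j)/L. \tag{4.5}$$
Since $\sum_j(1+\mu_j)^{-2}<\infty$, we get $\mathbb E\sup_{t\le T}\|Y_t\|_{H^{-3}}^2\le C_TK/L$.

By (2.1) and the semigroup estimate following (2.8),
$$\sup_{t\le T}\|X_t-S_tX_0-\partial Y_t\|_*\le C_TK/n. \tag{4.6}$$
Also $\|\partial Y\|_*\le C\|Y\|_{H^{-3}}$. Conditioning on $X_0$ now proves (1.3).

By (2.9), (3.5) and (4.3),
$$\mathbb E\Bigl[n^{-1}\!\int_0^T\mathbf M(X_t)\,dt\ \Big|\ X_0\Bigr]\le C_T\Bigl(\frac KL+\frac{K^2}n\Bigr).$$
If $\sup_n\mathbb E\|X_0^n\|_F<\infty$, then $K$ is tight, so the rescaled length tends to zero in probability. The last assertion of the theorem follows from (1.3), because $S_t$ is a contraction. ∎

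## 5. Identifying the jump intensity

From now on constants may depend on $p$. The function $\chi$ is even, 1-periodic and 1-Lipschitz, and $0\le\chi\le\frac14$.

**Lemma 8.** *Let $\xi,\xi'$ be i.i.d. integrable integer random variables, and let $\varepsilon=\mathbb Ef_2(\xi-\xi')$. Then*
$$\bigl|\mathbb Ef_1(\xi-\xi')-\chi(\mathbb E\xi)\bigr|\le4\varepsilon+2\sqrt\varepsilon .$$

*Proof.* After an integer shift, $0$ is a median of $\xi$. We have
$$f_2(\xi-\xi')\ge(\xi-1)^+\mathbf 1_{\xi'\le0}+(\xi'-1)^+\mathbf 1_{\xi\le0},$$
so $\mathbb E(\xi-1)^+\le\varepsilon$. Similarly $\mathbb E(-\xi-1)^+\le\varepsilon$.

Also $\mathbb P(\xi\ge1)\,\mathbb P(\xi\le-1)\le\varepsilon$. Replacing $\xi$ by $-\xi$ if necessary, we may assume $\mathbb P(\xi\le-1)\le\sqrt\varepsilon$. Then $\zeta=\mathbf 1_{\xi\ge1}$ satisfies $\mathbb E|\xi-\zeta|\le2\varepsilon+\sqrt\varepsilon$.

For the Bernoulli variable $\zeta$ and an independent copy $\zeta'$, we have $\mathbb Ef_1(\zeta-\zeta')=\chi(\mathbb E\zeta)$. Replacing $\zeta$ by $\xi$ changes each side by at most $\mathbb E|\xi-\zeta|$. ∎

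The next estimate is the key to Theorems 2–4. Its error is linear in $t$, so it can be used on long time intervals.

**Proposition 9.** *For every Lipschitz function $\phi$ on $\mathbb T$, every initial state of slope $p$ and every $t\ge0$,*
$$\mathbb E\Bigl|\int_0^t\bigl\langle\phi\,\bigl(Ga_s-\chi(P_rh_s)\bigr)\bigr\rangle\,ds\Bigr|\le C_{p,\phi}\,\frac{1+t+V_0}{L^2}.$$

*Proof.* Put $\beta=1+t+V_0$. By (3.3), (4.1) and Lemma 7, for $f\in\{f_1,f_2\}$ and $s\le t$,
$$\mathbb E\int_0^t\langle a\rangle\le C\beta,\qquad \mathbb E\langle\Phi^f(h_s)\rangle\le Cr\beta,\qquad \mathbb E\int_0^t\langle R^f\rangle\le Cr\beta . \tag{5.1}$$

*Step 1: replace $\chi(P_rh)$ by $U_r^{f_1}$.* Since $f_2''(0)=0$, Dynkin's formula for $\langle\Phi^{f_2}\rangle$ and (5.1) give
$$\mathbb E\int_0^t\langle U_r^{f_2}\rangle\le Cr\beta.$$
Apply Lemma 8 to $\xi=h(y)$, where $y$ has law $q_r(x,\cdot)$. By Cauchy–Schwarz,
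$$\mathbb E\int_0^t\bigl\langle|U_r^{f_1}-\chi(P_rh)|\bigr\rangle\le Cr\beta+C\sqrt{t\,r\beta}\le C\sqrt r\,\beta .$$

*Step 2: replace $U_r^{f_1}$ by $\Gamma a$.* A jump on $y+\Lambda$ changes $U^{f_1}_s(x)$ by at most $P_s(x,y)$. It therefore changes $\langle\phi\,\Phi^{f_1}\rangle$ by at most $r\|\phi\|_\infty/N$. So the martingale part of this process has bracket at most $\frac12r^2\|\phi\|_\infty^2\int_0^t\langle a\rangle$. By (4.2) and (5.1),
$$\mathbb E\Bigl|\int_0^t\bigl\langle\phi\,(U_r^{f_1}-\Gamma a)\bigr\rangle\Bigr|\le Cr\beta .$$

*Step 3: replace $\Gamma a$ by $Ga$.* By symmetry, $\langle\phi\,\Gamma a\rangle=\langle a\,\Gamma\phi_n\rangle$. By (2.5) and the second moment of the walk,
$$|\Gamma\phi_n(x)-G\phi_n(x)|\le Cn^2\int_0^r\sum_yq_s(x,y)^2|x-y|\,ds\le C\int_0^rs^{-1/2}ds\le C\sqrt r .$$
So this replacement costs at most $C\sqrt r\,\beta$.

Add the three errors and use $\sqrt r=L^{-2}$. ∎

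## 6. Proof of Theorem 2

Under (H), $K$ is bounded. We first show that, for Lipschitz $\phi$,
$$L\int_0^t\langle a_s\phi\rangle\,ds\longrightarrow2\kappa\int_0^t\langle\chi(u_s)\phi\rangle\,ds\qquad\text{in }L^1(\mathbb P). \tag{6.1}$$

Fix $0<\delta<\min(t,1)$. By (4.3), the interval $[0,\delta]$ contributes at most $C(r+\delta)$ to either side in $L^1(\mathbb P)$. On $[\delta,t]$, apply Proposition 9 from time $\delta$, using the Markov property. By (3.4) the error is $O_\delta(1/L)$. Now write
$$P_rh_s=\ell_n+P_{r+s}g_0+P_rY_s^\circ+\bar Y_s .$$
By (H) and the convergence of the heat kernels, $\ell_n+P_{r+s}g_0-u_s\to0$ uniformly in space and in $s\in[\delta,t]$. By (2.13), (4.3) and (4.4),
$$\mathbb E\int_0^t\langle(P_rY_s^\circ+\bar Y_s)^2\rangle\,ds\le C\,\frac{\log L}{L}.$$
Since $\chi$ is Lipschitz and $L/G\to2\kappa$, letting $n\to\infty$ and then $\delta\to0$ proves (6.1).

**(a)** For Lipschitz $\phi$ we have $\int\phi\,d|X|=2n\langle b\phi\rangle+O(\langle b\rangle)$. By (3.5) and (6.1), the quantity in (a) converges to
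$$4\kappa\int_0^t\langle\chi(u_s)\phi\rangle\,ds=\frac{4\pi}3\int_0^t\!\!\int_{\mathbb T}\chi(u_s)\,\phi\,dx\,ds .$$
Uniform approximation, together with the case $\phi=1$, extends this to continuous $\phi$.

**(b)** By (2.10), (6.1) and (M1), any finite family of the martingales $\sqrt L\langle M_te_j\rangle$ converges to a continuous Gaussian martingale with brackets $\kappa\int_0^t\langle\chi(u_s)e_ie_j\rangle ds$. Since $\kappa=4\pi/\operatorname{area}(\mathbb T)$, these are the brackets produced by the noise $\sqrt{4\pi\chi(u)}\,\dot W$.

The process $z_j(t)=\sqrt L\langle Y_te_j\rangle$ satisfies
$$z_j(t)=\sqrt L\langle M_te_j\rangle-\mu_j\int_0^tz_j(s)\,ds+\varepsilon_j(t),$$
where $\mathbb E\sup_{t\le T}|\varepsilon_j(t)|=O(1/n)$ by (2.8) and (4.4). The solution of this linear equation depends continuously on its forcing. So any finite family of Fourier modes of $\sqrt L\,Y$ converges to the corresponding modes of $Z$.

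By (4.5), the modes $j>j_0$ contribute at most $C\sum_{j>j_0}(1+\mu_j)^{-2}$ to $\mathbb E\sup_{t\le T}\|\sqrt L\,Y_t\|^2_{H^{-3}}$, uniformly in $n$. The same bound holds for $Z$ by Fatou's lemma. This proves convergence in $\mathbb D([0,T],H^{-3})$. The statement for currents follows from (4.6). ∎

## 7. Proof of Theorem 3

As in [4], we identify the bracket of the martingale $m^n_t=\bar g_{tL}$. Its jumps have size $1/N$, and its bracket is $\frac12\int_0^{tL}\langle a_s\rangle ds$.

Fix $t>0$. Apply Proposition 9 with $\phi=1$ from time $1$, where $\mathbb EV_1\le CL$ by (3.4). On $[0,1]$ use (4.3). This gives
$$\mathbb E\Bigl|G\int_0^{tL}\langle a_s\rangle\,ds-\int_0^{tL}\langle\chi(P_rh_s)\rangle\,ds\Bigr|\le C_t. \tag{7.1}$$
In particular $\mathbb E\int_0^{tL}\langle a_s\rangle ds\le C_t$.

We have $P_rh_s-\ell_n-\bar g_s=P_{r+s}g_0^\circ+P_rY_s^\circ$. By (2.6) and $L^1$-contractivity, $\langle|P_{r+s}g_0^\circ|\rangle\le Ce^{-cs}$. With (2.13) and Cauchy–Schwarz, we obtain
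$$\frac1L\,\mathbb E\int_0^{tL}\bigl\langle|P_rh_s-\ell_n-\bar g_s|\bigr\rangle\,ds\le \frac CL+C_t\sqrt{\frac{\log L}L}\longrightarrow0. \tag{7.2}$$

Put $\sigma(m)=\kappa\langle\chi(\ell+m)\rangle$. By (7.1), (7.2) and $L/(2G)\to\kappa$,
$$\frac12\int_0^{tL}\langle a_s\rangle\,ds-\int_0^t\sigma(m^n_s)\,ds\longrightarrow0\qquad\text{in }L^1(\mathbb P).$$
The first term is increasing in $t$ and the second is uniformly Lipschitz in $t$. So the convergence is locally uniform in probability.

If $p=0$, then $\sigma=\kappa\chi$. If $p\ne0$, then $\ell \bmod 1$ is a surjective homomorphism from $\mathbb T$ to $\mathbb R/\mathbb Z$. It maps Haar measure to Haar measure, so $\sigma\equiv\kappa\int_0^1\chi=\kappa/6$.

In both cases $\sqrt\sigma$ is bounded and $\frac12$-Hölder. The martingale problem is therefore well posed, by the Yamada–Watanabe theorem. Now (M2) finishes the proof. ∎

## 8. Proof of Theorem 4

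**Step 1: integrability.** The proof of Lemma 5 gives $\mathcal AV\le-n^2Q+n^2\langle a\rangle$. Also $\langle a\rangle\le\sqrt{3Q}$, and $Q\ge c_nV$ by connectedness. Hence, for fixed $n$,
$$\mathcal AV\le-c_n'V+C_n .$$
On cycles of slope $p$ the sublevel sets of $V$ are finite, so invariant probability measures exist. Under any of them, Jensen's inequality gives, for every $z>0$,
$$\mathbb E\min(V,z)\le\mathbb E\min\bigl(e^{-c'_nt}V+C_n/c'_n,\ z\bigr).$$
Letting $t\to\infty$ and then $z\to\infty$ shows that $\mathbb EV<\infty$.

Run the stationary chain, choosing $\bar g_0\in[0,1)$. The quantities $a$, $b$, $D$, $g^\circ$, $\chi(P_rh)$ and $\bar g \bmod 1$ are functions of the cycle, so they are stationary.

**Step 2: the length.** By (3.3),
$$2\,\mathbb E\langle D\rangle+\tfrac12\mathbb E\langle a\rangle=2|p|^2. \tag{8.1}$$
Let $t\to\infty$ in $g_t^\circ=P_tg_0^\circ+Y_t^\circ$ and use (2.12). This gives
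$$\mathbb E\langle(P_\rho g^\circ)^2\rangle=\tfrac12\mathbb E\langle a\rangle\int_\rho^\infty\theta(s)\,ds. \tag{8.2}$$
Taking $\rho=0$, we get $\mathbb EV\le CL$. Proposition 9 with $\phi=1$ and $t=1$ then yields
$$G\,\mathbb E\langle a\rangle=\mathbb E\langle\chi(\ell_n+\bar g+P_rg^\circ)\rangle+O(1/L). \tag{8.3}$$

Thus $\mathbb E\langle a\rangle\le C/L$. Putting this back into (8.2) gives
$$\mathbb EV\le C,\qquad \mathbb E\langle(P_rg^\circ)^2\rangle\le C\frac{\log L}L .$$
So the right side of (8.3) tends to $1/6$, and $\mathbb E\langle a\rangle\sim\kappa/(3L)$. By (8.1) and Lemma 5, $\mathbb E\langle b-a\rangle\le2|p|^2/n^2$. Therefore
$$\mathbb E\,\mathbf M(X)=2n\,\mathbb E\langle b\rangle\sim\frac{2\kappa}3\,\frac nL=\frac{4\pi}{3\sqrt3}\,\frac n{\log n}.$$

**Step 3: tightness.** For bounded $\phi$ of mean zero, (2.6) and $L^\infty$-contractivity give $\|P_s\phi_n\|_\infty\le Ce^{-cs}\|\phi\|_\infty$. Letting $t\to\infty$ in (2.11), we obtain
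$$L\,\mathbb E\langle g^\circ\phi\rangle^2\le C\|\phi\|_\infty^2. \tag{8.4}$$
So $\sqrt L\,g^\circ$ is bounded in $L^2(\mathbb P;H^{-2})$, and hence tight in $H^{-3}$.

**Step 4: the limit.** Take any subsequence. By (8.4) and $\mathbb EV\le C$, along a further subsequence the triple $(\bar g_0,\langle|g_0|\rangle,g_0^\circ)$ converges in law in $\mathbb R^2\times H^{-3}$. The last coordinate tends to $0$. Call the limit of the first coordinate $\Theta$.

By Skorokhod's representation theorem we may assume that this convergence is almost sure. Then (H) holds almost surely, with $\nu=\Theta\,dx$ and $u_t=\ell+\Theta$. So Theorems 2 and 3 apply conditionally on the initial states.

By Theorem 3, $\bar g_L$ converges in law to $\Theta+\sqrt{\kappa/6}\,B_1$, with $B_1$ independent of $\Theta$. By stationarity, this variable has the same law as $\Theta$ modulo $1$. Hence
$$\mathbb Ee^{2\pi ik\Theta}=e^{-\pi^2k^2\kappa/3}\,\mathbb Ee^{2\pi ik\Theta}\qquad(k\in\mathbb Z),$$
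and $\Theta$ is uniform modulo $1$.

Now fix $t$ and a smooth $\phi$ of mean zero. We have
$$\sqrt L\langle g_t^\circ\phi\rangle=\sqrt L\langle Y_t\phi\rangle+\sqrt L\langle g_0^\circ\,P_t\phi_n\rangle .$$
By (8.4), the last term has $L^2$ norm at most $Ce^{-ct}$, uniformly in $n$. Also $\mathbb E(\bar g_t-\bar g_0)^2\le Ct/L$.

By Theorem 2(b), the pair $(\bar g_t,\sqrt L\langle Y_t\phi\rangle)$ converges in law to $(\Theta,\eta_t)$. Given $\Theta$, the variable $\eta_t$ is centred Gaussian with variance
$$\kappa\int_0^t\bigl\langle\chi(\ell+\Theta)(e^{s\Delta}\phi)^2\bigr\rangle\,ds .$$

The law of $(\bar g_t \bmod 1,\sqrt L\langle g_t^\circ\phi\rangle)$ does not depend on $t$. Letting $t\to\infty$ therefore identifies its limit as the law of $(\Theta,\langle Z\phi\rangle)$, with $Z$ as in the theorem. Linearity in $\phi$ and Step 3 give convergence in $(\mathbb R/\mathbb Z)\times H^{-3}$. The limit does not depend on the subsequence, so the whole sequence converges. ∎
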